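\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\emph{Step #1.}}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{\emph{Case #1.}}}
\DeclareMathOperator{\asl}{Asl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

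\begin{document}

\title[Clock processes and aging under regular variation]{Clock processes and aging in reversible trap models on $\Z^d$ under regular variation alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a class of dynamics on $\Z^d$, $d\ge2$, that are reversible for an i.i.d.\ landscape of traps. It contains Bouchaud's asymmetric trap model and the Metropolis dynamics. We assume only that the tail of the trap depths is regularly varying with index $-\alpha\in(-1,0)$; nothing is assumed about small depths. For almost every landscape we prove that the clock process converges to a stable subordinator, that the dynamics converges to the fractional kinetics process, and that it ages according to the arcsine law. We determine exactly for which block lengths the blocked clock process converges in the $J_1$ topology, and we find the aging function for confinement in a ball of any mesoscopic radius. In $d=2$ this function depends on the radius, which corrects a statement of Gayrard and \v Svejda. Finally, we obtain the sub-aging scale and the sub-aging function of the asymmetric trap model for all $d\ge2$.
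\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Section \ref{S1.1} defines the dynamics and reviews earlier work. The general results are in Section \ref{S1.2}. In Section \ref{S1.3} we specialize them to Bouchaud's asymmetric trap model and compare them with those of Gayrard and \v Svejda \cite{GS}.

\subsection{Reversible trap models and their clock processes}\label{S1.1}

Let $d\ge2$ and let $\{\tau(x),x\in\Z^d\}$ be i.i.d.\ random variables with values in $(0,\infty)$ and law $\P$. Our only hypothesis on this environment is that
\begin{equation}\label{H}
\overline F(u)\equiv\P(\tau(0)>u)\ \text{ is regularly varying at infinity with index }-\alpha,\quad\alpha\in(0,1).
\end{equation}
Let $\Psi:(0,\infty)^2\to(0,\infty)$ be continuous, symmetric, and non-decreasing in each variable. For nearest neighbors $x\sim y$ put $c(x,y)\equiv\Psi(\tau(x),\tau(y))$, and let $X$ be the Markov process that jumps from $x$ to $y$ at rate $c(x,y)/\tau(x)$. It is reversible for the measure $\tau$. The choice $\Psi(u,v)=(uv)^\theta$, $\theta\in[0,1]$, gives Bouchaud's asymmetric trap model (BATM) \cite{RMB}. The choices $u\wedge v$ and $uv/(u+v)$ give the Metropolis and heat-bath dynamics.

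The variable speed random walk (VSRW) $J$ has jump rates $c(x,y)$. The two processes are related through the \emph{clock process} $S$ and its inverse $S^\leftarrow$:
\begin{equation}
S(t)\equiv\int_0^t\tau(J(v))\,dv,\qquad X(t)=J(S^\leftarrow(t)).
\end{equation}
We write $P_x,E_x$ for probability and expectation in a fixed environment, starting from $x$, and $P\equiv P_0$, $E\equiv E_0$. It will be seen that neither process explodes.

For the symmetric model, $\theta=0$, aging and sub-aging on $\Z^2$ were proved in \cite{BCM}, and the fractional kinetics limit on $\Z^d$ in \cite{BC07}. For general $\theta$ the scaling limit is due to Barlow and \v Cern\'y \cite{BaC} when $d\ge3$ and to \v Cern\'y \cite{Ce} when $d=2$. Mourrat \cite{Mo} gave another proof for $d\ge5$, identified the constant in the limit, and noted that his proof adapts to the Metropolis and heat-bath dynamics. Correlation functions of BATM were first treated in \cite{GS}, by way of a blocked clock process. All these works on the asymmetric model assume that $\overline F(u)\sim Cu^{-\alpha}$ and that $\tau(0)$ is bounded away from zero. The second assumption gives access to the estimates of \cite{BD} for $J$, and Gaussian heat kernel bounds can fail once conductances may be small. Fontes and Mathieu \cite{FM} work under \eqref{H} alone, but their jump chain does not depend on the environment, and their results are annealed or hold in $\P$-probability. Sub-aging is known for BATM on $\Z$ \cite{BC05} and for trap models on low-dimensional resistance spaces \cite{No}. We know of no sub-aging result on $\Z^d$ with $d\ge2$ and $\theta>0$.

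\subsection{Main results}\label{S1.2}

When $X$ is observed at time $s$, the relevant scales are
\begin{equation}
b_s\equiv\begin{cases}\log s,&d=2,\\1,&d\ge3,\end{cases}\qquad
a_s\equiv\frac{b_s}{\overline F(s/b_s)},\qquad R_s\equiv a_s^{1/2}.
\end{equation}
Let $\sigma>0$ be the homogenized conductivity, defined in Lemma \ref{L:test}. For $d=2$ put $G\equiv\alpha/(4\pi\sigma)$. For $d\ge3$ let $G$ be the limit of the Green function $E\int_0^\infty\1_{J(t)=0}\,dt$ as $\tau(0)\to\infty$, the other depths being fixed. We show in Section \ref{S3.2} that $G$ exists, that $G<\infty$, and that $\E G^{-1}<\infty$. Let $W$ be the Brownian motion with generator $\sigma\Delta$, and let $V$ be an independent stable subordinator with Laplace exponent $\kappa\lambda^\alpha$, where
\begin{equation}
\kappa\equiv\Gamma(1+\alpha)\Gamma(1-\alpha)\,\E G^{\alpha-1}.
\end{equation}
For $d\ge5$ this is the constant found in \cite{Mo}. Put $J_s(t)\equiv J(a_st)/R_s$ and $S_s(t)\equiv S(a_st)/s$.

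\begin{theorem}\label{T1}
Assume \eqref{H}. Then, $\P$-a.s., under $P$ and as $s\to\infty$,
\[
(J_s,S_s)\Rightarrow(W,V)\qquad\text{and}\qquad R_s^{-1}X(s\,\cdot)\Rightarrow W\circ V^\leftarrow,
\]
in Skorohod's $J_1\times M_1$ and $J_1$ topologies respectively.
\end{theorem}

Being continuous, $S_s$ cannot converge in $J_1$. As in \cite{GS}, we therefore choose block lengths $\beta_s>0$ and define the blocked clock process
\[
S_s^b(t)\equiv s^{-1}S\bigl(\beta_s\lfloor a_st/\beta_s\rfloor\bigr).
\]
This process vanishes on $[0,\beta_s/a_s)$, so only $\beta_s=o(a_s)$ is of interest.

\begin{theorem}\label{T2}
Assume \eqref{H}. The following holds $\P$-a.s., for all block lengths $\beta_s=o(a_s)$. We have $S_s^b\Rightarrow V$ in the $J_1$ topology if and only if
\begin{equation}\label{blocks}
\beta_s\to\infty\quad(d\ge3),\qquad\qquad\frac{\log\beta_s}{\log a_s}\to1\quad(d=2).
\end{equation}
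The same equivalence holds along any sequence $s\to\infty$.
\end{theorem}

We turn to aging. For $\rho,r>0$ define the correlation functions
\begin{align*}
\CC^1_s(\rho)&\equiv P\bigl(X(s)=X(s(1+\rho))\bigr),\\
\CC^2_s(\rho,r)&\equiv P\bigl(|X(v)-X(s)|<r\text{ for all }v\in[s,s(1+\rho)]\bigr),
\end{align*}
and let $\CC^3_s(\rho,r)$ be the probability that both events occur. We say that radii $r_s\to\infty$ are \emph{of type $\gamma\in[0,1]$} if either $d\ge3$ and $\gamma=1$, or $d=2$ and $\log r_s/\log R_s\to\gamma$. Let
\[
\asl_\alpha(u)\equiv\frac{\sin\alpha\pi}{\pi}\int_0^ux^{\alpha-1}(1-x)^{-\alpha}\,dx.
\]
For $0<u<v$, the range of $V$ misses $(u,v)$ with probability $\asl_\alpha(u/v)$ \cite[Ch.~III]{Ber}.

\begin{theorem}\label{T3}
Assume \eqref{H}. Then, $\P$-a.s., for all $\rho>0$ and all radii $r_s=o(R_s)$ of type $\gamma$,
\[
\lim_{s\to\infty}\CC^1_s(\rho)=\asl_\alpha\Bigl(\frac1{1+\rho}\Bigr),\qquad
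\lim_{s\to\infty}\CC^i_s(\rho,r_s)=\asl_\alpha\Bigl(\frac\gamma{\gamma+\rho}\Bigr),\quad i=2,3.
\]
\end{theorem}

The proofs use no pointwise heat kernel bounds. The Laplace transform of the clock process solves a Schr\"odinger equation whose potential is carried by the deep traps, and we homogenize this equation. The term $\kappa\lambda^\alpha$ then appears in the same way as the ``strange term'' of Cioranescu and Murat \cite{CM} in perforated domains. We use Tartar's oscillating test functions (see \cite{JKO}), and we pass from averaged starting points to the origin by the compactness method of Avellaneda and Lin \cite{AL}. Enclosing the bad conductances in the holes of a percolation cluster is an idea from the random conductance model \cite{BP,Ma,ABDH}. Aging is deduced from the limit law of the trap occupied at time $s$, and Theorem \ref{T2} is deduced from aging.

\subsection{Application to Bouchaud's asymmetric trap model}\label{S1.3}

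Let $\Psi(u,v)=(uv)^\theta$. Theorems 1.5 and 1.6 of \cite{GS} (arXiv numbering) treat particular block lengths $\beta_s$ and the radii $(\beta_s\log\beta_s)^{1/2}$, under the two assumptions recalled in Section \ref{S1.1}. For $d\ge3$, Theorems \ref{T2} and \ref{T3} remove both assumptions and allow all mesoscopic blocks and radii. For $d=2$ they remove both assumptions from the statement on $\CC^1_s$.

The other two-dimensional statements in those two theorems need to be corrected. There $\beta_s=s^{\alpha\gamma_2}$ with $\gamma_2<1/6$. By Theorem \ref{T2}, convergence in $J_1$ fails for such blocks. By Theorem \ref{T3}, the limit of $\CC^2_s$ and $\CC^3_s$ for such radii is $\asl_\alpha(\gamma_2/(\gamma_2+\rho))$ and not $\asl_\alpha(1/(1+\rho))$. The reason is already visible when $\theta=0$. A planar walk at distance $R_s^\gamma$ from a trap comes back to it before reaching distance $R_s$ with probability close to $1-\gamma$, so one trap contributes to several blocks. In \cite{GS} these returns are lost in the variance estimate for Theorem 1.1, where a factor $Q_n^u(x')$ is bounded by $1$ in a sum with terms of both signs.

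Our last theorem concerns the probability of making no jump,
\[
\Pi_s(\rho)\equiv P\bigl(X(v)=X(s)\text{ for all }v\in[s,s+\rho(s/b_s)^{1-\theta}]\bigr).
\]
Under $\widehat\P$, let the environment have law $G^{\alpha-1}d\P/\E G^{\alpha-1}$, and let $Y$ be independent of it with density
\begin{equation}\label{Y}
\frac{\sin\alpha\pi}{\pi\Gamma(\alpha)}\,y^{-\alpha-1}\int_0^1v^{\alpha-1}e^{-(1-v)/y}\,dv,\qquad y>0.
\end{equation}

\begin{theorem}\label{T4}
Assume \eqref{H} and let $\theta\in[0,1]$. Then, $\P$-a.s., $b_s\tau(X(s))/s$ converges in distribution to the $\widehat\P$-law of $Y/G$, and
\[
\lim_{s\to\infty}\Pi_s(\rho)=\widehat\E\exp\Bigl(-\rho\,(G/Y)^{1-\theta}\sum_{y\sim0}\tau(y)^\theta\Bigr),\qquad\rho>0.
\]
\end{theorem}

\begin{remark}
Hypothesis \eqref{H} says exactly that $\tau(0)$ is in the domain of attraction of an $\alpha$-stable law. We do not prove a converse, that is, we do not show that the conclusions above force \eqref{H}.
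\end{remark}

Section \ref{S2} gathers estimates on the VSRW and Section \ref{S3} describes the deep traps. Theorem \ref{T1} is proved in Section \ref{S4}, Theorems \ref{T3} and \ref{T4} in Section \ref{S5}, and Theorem \ref{T2} in Section \ref{S6}. The proofs of Lemmata \ref{L:cells} and \ref{L:exit} are deferred to the Appendix.

\section{The VSRW}\label{S2}

We write $\nabla u(x,y)=u(y)-u(x)$ and $\bar u(x,y)=(u(x)+u(y))/2$, and $\sum_e$ for a sum over unoriented edges $e=\{x,y\}$. Let $\EE(u,v)=\sum_ec\,\nabla u\nabla v$ and $\EE(u)=\EE(u,u)$. In $\EE_A$ the sum runs only over edges with an endpoint in $A$. The generator of $J$ is $\LL$, and ``harmonic'' on $\Z^d$ refers to $\LL$.

Let $B_r(x)=\{y\in\Z^d:|y-x|<r\}$, let $tB$ be the ball concentric with $B$ and $t$ times as large, and let $\eta(B)$ be the exit time of $J$ from $B$. Put $H_r^xf=E_xf(J(\eta(B_r(x))))$. We drop $x$ from $B_r(x)$ and $H^x_r$ when $x=0$. Let $g_r^x(y)$ be the mean time spent at $y$ before $\eta(B_r(x))$ under $P_x$, and let $g_r(x)=g_r^x(x)$. Recall that $0\le g^x_r\le g_r(x)$, that the time spent at $x$ is exponentially distributed, and that
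\begin{equation}\label{green}
\EE(g_r^x,f)=f(x)-H_r^xf.
\end{equation}
For $r<r'$ the function $v=g^x_{r'}-g^x_r$ is harmonic in $B_r(x)$, and \eqref{green} gives
\begin{equation}\label{green2}
\EE(v)=v(x)=H_r^xv.
\end{equation}

\subsection{Cells}\label{S2.1}

Fix a large $K$, and call $x$ \emph{bad} if $\tau(x)\notin[1/K,K]$ and \emph{good} otherwise. Conductances between good sites are bounded above and below. Let $\DD$ be the set of sites within $\ell^\infty$-distance $2$ of a bad site, and let $\DD(y)$ be the (possibly empty) connected component of $y$ in $\DD$. Since $\DD$ has finite range of dependence and small density, the Peierls argument gives, for large $K$,
\begin{equation}\label{peierls}
\P(|\DD(y)|\ge k)\le Ce^{-k}.
\end{equation}
Fill each component by adding to it the finite components of its complement. Two filled sets are nested or disjoint, and by \eqref{peierls} each site lies in finitely many of them. The maximal filled sets and the remaining singletons are called \emph{cells}. They partition $\Z^d$. Let $\Lambda(x)$ be the cell of $x$, and let $\pi(x)$ be its lexicographically first site. An edge is \emph{crossing} if it joins two different cells.

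Let $\partial\Lambda$ be the set of sites of a cell $\Lambda$ with a neighbor outside $\Lambda$, so that $\pi(x)\in\partial\Lambda(x)$. If a subset of $\Z^d$ and its complement are both connected, then its inner boundary is connected by steps of $\ell^\infty$-length one \cite[Lemma 2]{Ti}. This applies to $\Lambda$. Moreover, all sites within $\ell^\infty$-distance $1$ of $\partial\Lambda$ are good. Hence crossing edges join good sites, and any two sites of $\partial\Lambda$ are joined by a nearest neighbor path of good sites within $\ell^\infty$-distance $1$ of $\partial\Lambda$. Put
\[
\xi(x)\equiv2d+\max\{\diam\Lambda(y):|y-x|\le1\}.
\]
By \eqref{peierls}, $\xi(0)$ has all moments.

\begin{lemma}\label{L:cells}
For each $k$ there is $C<\infty$ such that, $\P$-a.s., for all large $r$ and all $|z|\le r^{2d}$,
\[
\max_{B_r(z)}\xi\le\log^2r,\qquad\sum_{B_r(z)}\xi^k\le Cr^d.
\]
\end{lemma}

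We fix a sufficiently large $k=k(d)$ and call these balls \emph{admissible}. In the rest of this subsection $B=B_r(z)$ is admissible and all constants are deterministic.

Put $\tilde u=u\circ\pi$, and let $(u)_B$ be the average of $\tilde u$ over $B$. Let $\osc_xu$ be the oscillation of $u$ over $\bigcup_{|y-x|\le1}\partial\Lambda(y)$. Any two sites of this set are joined by a good path in $B_{\xi(x)}(x)$, so $(\osc_xu)^2\le C\xi(x)^d\EE_{B_{\xi(x)}(x)}(u)$. Since $\xi(x)^{-d-1}\1_{|x-y|<\xi(x)}\le C(1+|x-y|)^{-d-1}$ is summable in $x$, we get
\begin{equation}\label{osc}
\sum_{x\in\frac32B}\xi(x)^{-2d-1}(\osc_xu)^2\le C\EE_{2B}(u).
\end{equation}
Fix $1<p<2<q<dp/(d-p)$, and let $\|\cdot\|_{q,B}$ be the $L^q$ norm for the uniform probability on $B$. We have $|\nabla\tilde u(x,y)|\le\osc_xu$. The Sobolev--Poincar\'e inequality on $\Z^d$, H\"older's inequality and \eqref{osc} therefore give
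\begin{equation}\label{poinc}
\|\tilde u-(u)_B\|_{q,B}\le Cr\|\nabla\tilde u\|_{p,\frac32B}\le Cr^{1-d/2}\EE_{2B}(u)^{1/2}.
\end{equation}
Suppose that $u$ vanishes outside $B_{r'}(z)$, where $r'\ge r$. Apply \eqref{poinc} to $B,2B,4B,\dots$ until $\tilde u$ vanishes on half of the ball. This yields
\begin{equation}\label{chain}
|(u)_B|\le Cr^{1-d/2}\bigl(1+\log(r'/r)\bigr)\EE(u)^{1/2}.
\end{equation}

A \emph{cutoff} for $B$ is a function $\chi=\chi_0\circ\pi$, where $\chi_0$ takes values in $[0,1]$, is $(C/r)$-Lipschitz, and vanishes outside $\frac{15}{16}B$. Put $D\chi(x)=\sum_yc(x,y)\nabla\chi(x,y)^2$. Then $D\chi\le C\xi^2/r^2$, and $D\chi$ vanishes except at endpoints of crossing edges in $B$. In particular $\EE(\chi)\le Cr^{d-2}$. Expanding squares gives
\begin{equation}\label{prod}
\EE(\chi u)\le\EE(u,\chi^2u)+\sum u^2D\chi,\qquad
\EE(\chi u)^{1/2}\le\EE_B(u)^{1/2}+\Bigl(\sum u^2D\chi\Bigr)^{1/2}.
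\end{equation}
On the support of $D\chi$ we have $|u(x)-\tilde u(x)|\le\osc_xu$. Hence, by H\"older's inequality, \eqref{osc} and \eqref{poinc},
\begin{equation}\label{cut}
\sum(u-(u)_B)^2D\chi\le Cr^{d-2}\|\tilde u-(u)_B\|_{q,B}^2+Cr^{-1}\EE_{2B}(u)\le C\EE_{2B}(u).
\end{equation}

\subsection{Homogenization}\label{S2.2}

Let $O$ be an open ball of $\R^d$, or $\R^d$ itself, and let $R\to\infty$ along a sequence. We write $u_R\rightharpoonup u$ in $O$ if $\EE_{RO'}(u_R)=O(R^{d-2})$ for every compact $O'\subset O$ and $\tilde u_R(\lfloor R\,\cdot\rfloor)\to u$ in $L^q_{\rm loc}(O)$. By \eqref{poinc} and Rellich's theorem, a sequence with this energy bound and with bounded averages over one macroscopic ball has a convergent subsequence, and the limit lies in $W^{1,p}_{\rm loc}(O)$.

If the $u_R$ are uniformly bounded, then also $u_R(\lfloor R\,\cdot\rfloor)\to u$ in $L^1_{\rm loc}(O)$. Indeed, consider the sites $x\in RO'$ such that $\xi(x)\le M$ and all conductances in $\Lambda(x)$ exceed $1/M$. The sum of $(u_R-\tilde u_R)^2$ over these sites is $O(R^{d-2})$. By the ergodic theorem, the other sites have small density when $M$ is large.

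\begin{lemma}\label{L:test}
There is a constant $\sigma\in(0,\infty)$ such that, $\P$-a.s., for every $\psi\in C_c^\infty(\R^d)$ there are functions $\psi_R$ on $\Z^d$ with the following properties.
\begin{itemize}
\item[(i)] $\sup_x|\psi_R(x)-\psi(x/R)|\to0$, and $\psi_R(x)=0$ unless $\pi(x)/R\in\supp\psi$.
\item[(ii)] $\EE(\psi_R)=O(R^{d-2})$, and $\EE_{A_R}(\psi_R)=o(R^{d-2})$ whenever $|A_R|=o(R^d)$.
\item[(iii)] If $u_R\rightharpoonup u$ in $O\supset\supp\psi$, then $R^{2-d}\EE(u_R,\psi_R)\to-\sigma\int u\Delta\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the Hilbert space of stationary antisymmetric edge fields $F$ with norm $\|F\|^2=\E\sum_{j=1}^dc(0,e_j)F(0,e_j)^2$. Let $\mathcal G$ be the closure of its elements of the form $\nabla\phi$, with $\phi$ stationary and bounded. The gradient of the coordinate $\pi_i$ lies in the space, because it is supported on crossing edges. Let $F_i$ be its projection on $\mathcal G^\perp$. Testing against bounded $\phi$ that vanish where $\sum_yc(x,y)>M$ shows that $\sum_yc(x,y)F_i(x,y)=0$ for all $x$.

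Any other stationary choice of one site per cell changes $\nabla\pi_i$ by an element of $\mathcal G$, as one sees by truncating the difference. The matrix $\langle F_i,F_l\rangle=\langle F_i,\nabla\pi_l\rangle$ is therefore invariant under the symmetries of $\Z^d$, so it equals $\sigma\delta_{il}$ for some $\sigma\ge0$. Choose bounded stationary $\phi_i^m$ with $\|\nabla\pi_i+\nabla\phi_i^m-F_i\|\le1/m$. Applying \eqref{poinc} to $\pi_1+\phi_1^m$ on $B_r$, and letting $r\to\infty$, bounds $\|\nabla\pi_1+\nabla\phi_1^m\|$ from below uniformly in $m$. Thus $\sigma>0$.

Put $k_i=\partial_i\psi(\pi/R)$ and $\psi_R^m=\psi(\pi/R)+R^{-1}\sum_i\phi_i^mk_i$. For fixed $m$,
\[
\nabla\psi_R^m=R^{-1}\sum_i\bar k_i(\nabla\pi_i+\nabla\phi_i^m)+O(R^{-2}\xi^2)\1_{\rm crossing}.
\]
By the ergodic theorem we may let $m=m(R)\to\infty$ so slowly that $\psi_R\equiv\psi_R^m$ satisfies (i) and
\[
\sum_ec\Bigl(\nabla\psi_R-R^{-1}\sum_i\bar k_iF_i\Bigr)^2=o(R^{d-2}).
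\]
Then (ii) follows from the ergodic theorem for the fields $cF_i^2\1_{cF_i^2\ge M}$, $M=0,1,\dots$.

For (iii), we use $\nabla(k_iu_R)=\bar k_i\nabla u_R+\bar u_R\nabla k_i$ and the fact that $cF_i$ is divergence free:
\[
R^{2-d}\EE(u_R,\psi_R)=-R^{1-d}\sum_i\sum_ecF_i\,\bar u_R\nabla k_i+o(1).
\]
Only crossing edges contribute. On these, $\nabla k_i=R^{-1}\sum_l\partial_l\partial_i\psi(x/R)\nabla\pi_l+O(R^{-2}\xi^2)$ and $|\bar u_R-\tilde u_R(x)|\le\osc_xu_R$. By \eqref{osc} we may replace $\bar u_R$ by $\tilde u_R(x)$ at a cost $o(1)$. Since $c$ is bounded on crossing edges, $\xi^2cF_i\1_{\rm crossing}$ has a finite moment of order $q'=q/(q-1)<2$. So the remainder term contributes $o(1)$. Also, by the ergodic theorem, the rescaled field $\sum_j(cF_i\nabla\pi_l)(x,x+e_j)$ converges weakly in $L^{q'}_{\rm loc}$ to its mean $\sigma\delta_{il}$. Since $\tilde u_R$ converges strongly in $L^q_{\rm loc}$, this proves (iii).
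\end{proof}

\subsection{Harmonic measure, Green function and exit times}\label{S2.3}

From now on constants may depend on the environment. Put $e_r(u)=r^{2-d}\EE_{B_r}(u)$.

\begin{lemma}\label{L:origin}
The following statements hold $\P$-a.s.
\begin{itemize}
\item[(i)] If $u$ is harmonic in $B_r$ and $C\le r'\le r/2$, then $|u(0)-(u)_{B_{r'}}|^2\le C(r'/r)e_r(u)$.
\item[(ii)] For large $r$ and all $f$, $|H_rf-(f)_{B_{r/2}}|^2\le Ce_r(f)$ and $(H_r|f|)^2\le Ce_r(f)+Cr^{-d}\sum f^2$.
\item[(iii)] If $f_R\rightharpoonup f$ in $\R^d$, $f$ is continuous, and $\e>0$, then $H_{\e R}f_R$ converges to the mean of $f$ over the sphere of radius $\e$ about $0$.
\item[(iv)] If $d\ge3$, then $\sup_rg_r(0)<\infty$. If $d=2$, then $g_r(0)\sim(2\pi\sigma)^{-1}\log r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We claim that there is $\delta\in(0,1/16)$ such that $e_{\delta r}(u)\le\delta e_r(u)$ for all large $r$ and all $u$ harmonic in $B_r$. Suppose that this fails for a given $\delta$. Then along a sequence $r\to\infty$ there are such functions $u_r$ with $e_r(u_r)=1$, $(u_r)_{B_{r/2}}=0$ and $e_{\delta r}(u_r)>\delta$. Along a subsequence, $u_r\rightharpoonup u$ in the ball of radius $1/2$. By Lemma \ref{L:test}(iii), $\Delta u=0$. By \eqref{poinc}, the gradient of $u$ on the ball of radius $1/4$ is then bounded by a deterministic constant. Apply the first inequality of \eqref{prod} to $u_r-(u_r)_{B_{2\delta r}}$, with a cutoff for $B_{2\delta r}$ equal to $1$ on $B_{\delta r+1}$, and then the first inequality of \eqref{cut}. We get $\limsup e_{\delta r}(u_r)\le C\delta^2$ with $C$ independent of $\delta$. For small $\delta$ this is a contradiction.

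Iterating the claim gives $e_{r'}(u)\le C(r'/r)e_r(u)$ for $r_1\le r'\le r$, where $r_1$ depends only on the environment. Clearly $|u(0)-(u)_{B_{r_1}}|^2\le Ce_{2r_1}(u)$. Summing \eqref{poinc} over dyadic radii between $r_1$ and $r'$ proves (i).

(ii) Let $\hat f$ be harmonic in $B_r$ and equal to $f$ outside. Then $H_rf=\hat f(0)$ and $e_r(\hat f)+e_r(f-\hat f)=e_r(f)$. The first bound follows from (i) for $\hat f$ and \eqref{chain} for $f-\hat f$. For the second, apply the first to $|f|$. By Cauchy--Schwarz and Lemma \ref{L:cells}, $(|f|)_{B_{r/2}}^2\le Cr^{-d}\sum f^2$.

(iii) Define $\hat f_R$ as above with $r=\e R$. A subsequential limit $\hat f\in W^{1,p}_{\rm loc}$ equals $f$ outside the ball of radius $\e$ and satisfies $\Delta\hat f=0$ inside. By (i), $\hat f_R(0)\to\hat f(0)$. Spherical means of a $W^{1,p}_{\rm loc}$ function are continuous in the radius, so $\hat f(0)$ is the stated mean.

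(iv) Let $v_r=g_{2r}^0-g_r^0$. By (i), \eqref{chain} and \eqref{green2}, $v_r(0)\le Cr^{1-d/2}v_r(0)^{1/2}$. Thus $\EE(v_r)=v_r(0)\le Cr^{2-d}$, which settles $d\ge3$.

If $d=2$, then $v_r\rightharpoonup v$ along subsequences, and $v$ has compact support. By \eqref{green}, $\EE(v_r,\psi_r)=H_r\psi_r-H_{2r}\psi_r$. So (iii) and Lemma \ref{L:test} give $-\sigma\Delta v=\mu_1-\mu_2$, where $\mu_j$ is the uniform probability on the circle of radius $j$. This forces $v(0)=(2\pi\sigma)^{-1}\log2$, and $v_r(0)\to v(0)$ by (i). It remains to sum over dyadic $r$.
\end{proof}

Lemma \ref{L:origin} is not uniform in the center of the ball. At deep traps we use the following bound instead.

\begin{lemma}\label{L:harm}
If $B=B_r(x)$ is admissible, then $|H_r^xf-(f)_B|^2\le C\bigl(g_r(x)-g_{r/4}(x)\bigr)\EE_{2B}(f)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff for $B$ equal to $1$ on $\frac12B$, and let $f_1=(1-\chi)(f-(f)_B)$. By \eqref{green}, $H^x_rf-(f)_B=-\EE(g_r^x-g_{r/4}^x,f_1)$. By \eqref{prod} and \eqref{cut}, $\EE_B(f_1)\le C\EE_{2B}(f)$. Conclude by Cauchy--Schwarz and \eqref{green2}.
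\end{proof}

The last lemma of this section implies in particular that $J$ does not explode.

\begin{lemma}\label{L:exit}
$\P$-a.s., for all $\delta\in(0,1)$, all large $r$ and all admissible balls $B$ of radius $r$,
\[
\sum_{x\in\frac12B}P_x(\eta(B)\le\delta r^2)\le C\delta^{9/8}r^d,\qquad P(\eta(B_r)\le\delta r^2)\le C\delta^{1/2}.
\]
\end{lemma}

\section{The deep traps}\label{S3}

We drop the index $s$ from $a,b,R$ and put
\[
z_x\equiv b\,\tau(x)/s,\qquad n\equiv bR^{d-2}.
\]
Then $\P(z_0>\e)\sim\e^{-\alpha}b/a$, so $n$ is the order of the number of deep traps in $B_R$. Note that $R_s$ is regularly varying with index $\alpha/2$, and that $n\ge\log s$ for large $s$. When $s$ is a power of $2$, let $L_s=R/\log R$ if $d=2$ and $L_s=R^{1/d}$ if $d\ge3$. Keep $L=L_s$ constant between consecutive powers of $2$. Then
\begin{equation}\label{sparse}
bL^d=o(a),
\end{equation}
and balls of radius at least $L$ centered in $B_{R\log R}$ are admissible.

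\subsection{Counting bounds}\label{S3.1}

Let $\zeta=\xi^d$ if $d\ge3$ and $\zeta=1$ if $d=2$. For large $s$,
\begin{equation}\label{cap}
b/g_L(x)\le C\zeta(x),\qquad x\in B_{R\log R}.
\end{equation}
Indeed, $1/g_L(x)$ is the least energy of a function equal to $1$ at $x$ and to $0$ outside $B_L(x)$. If $d\ge3$, use $\1_{\Lambda(x)}$. If $d=2$, use the mean of cutoffs for the balls $B_{2^j}(x)$, $R^{1/2}\le2^j\le L$, chosen equal to $1$ on $B_{2^{j-1}}(x)$. Their gradients have disjoint supports and each has bounded energy.

\begin{lemma}\label{L:count}
For each $M\ge1$ there is $C_M$ such that, $\P$-a.s., for all $\e\in(0,1]$ and all large $s$,
\begin{align}
\sum_{x\in B_{MR}}z_x\1_{z_x\le\e}&\le C_M\e^{1-\alpha}n,\label{shallow}\\
\sum_{x\in B_r(y)}\zeta(x)^2(1\wedge z_x)&\le C_M\,b\,r^{d-2}(r/R)^{1/4}.\label{count}
\end{align}
The second bound holds for all $y\in B_{MR}$ and $L\le r\le MR$, and also for $y=0$ and $1\le r\le L$.
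\end{lemma}

\begin{proof}
Up to changing constants, we may take $s$, $\e$ and $r$ to be powers of $2$, and $y$ in a net of $O((R/r)^d)$ points. By Karamata's theorem, for large $s$ we have $\E z_0\1_{z_0\le\e}\le C\e^{1-\alpha}b/a$ and $\E(1\wedge z_0)\le Cb/a$. We use Chernoff's bound: a sum of independent $[0,h]$-valued variables with mean at most $t/6$ exceeds $t$ with probability at most $2^{-t/h}$. Since $n\ge\log s$, this and the Borel--Cantelli lemma give \eqref{shallow}.

For \eqref{count}, condition on the set of bad sites. This fixes $\zeta$, leaves the $z_x$ independent, and increases expectations by at most a constant factor. By Lemma \ref{L:cells}, the sum has conditional mean at most $Cbr^{d-2}(r/R)^2$. Let $r\ge L$. If $d\ge3$, the terms are $O(\log^{4d}R)$ and the right side is at least of order $R^{1/6}$. If $d=2$, the terms are at most $1$, the right side is at least of order $(\log s)^{3/4}$, and there are only $O(\log^2s)$ pairs $(y,r)$. In both cases Chernoff's bound gives a failure probability that is summable over $s=2^k$. For $y=0$ and $r\le L$, Markov's inequality gives a total failure probability $O((L/R)^{7/4})=O((\log s)^{-7/4})$, which is also summable.
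\end{proof}

\subsection{The environment of a typical deep trap}\label{S3.2}

Let $g_r(0;t)$ be the value of $g_r(0)$ when $\tau(0)$ is replaced by $t$. It is an effective resistance, and a unit current is at most $1$ on each edge. Thomson's principle thus gives, for $t\le t'$ and all $r$,
\[
0\le g_r(0;t)-g_r(0;t')\le\sum_{y\sim0}\bigl(\Psi(t,\tau(y))^{-1}-\Psi(t',\tau(y))^{-1}\bigr).
\]
Hence $g_r(0;t)$ converges to a limit $g_r(0;\infty)$ as $t\to\infty$, uniformly in $r$. With Lemma \ref{L:origin}(iv) we get, $\P$-a.s.\ as $r,t\to\infty$,
\begin{equation}\label{Glim}
g_r(0;t)\to G<\infty\quad(d\ge3),\qquad g_r(0;t)\sim(2\pi\sigma)^{-1}\log r\quad(d=2).
\end{equation}
For $d\ge3$, the test function $\1_{\Lambda(0)}$ shows that $G^{-1}\le C\xi(0)^d$ when $\tau(0)>K$. Since $G$ is independent of $\tau(0)$, it follows that $\E G^{-1}<\infty$.

We attach to each site the \emph{mark}
\[
m_s(x)\equiv\bigl(z_x,\ g_L(x)/b,\ (\tau(x+y))_{y\sim0}\bigr)\in\MM\equiv(0,\infty)^{2+2d},
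\]
and write $z,g$ for the first two coordinates on $\MM$. Let $\m$ be the product of $\alpha z^{-\alpha-1}dz$ and the law of $(G,(\tau(y))_{y\sim0})$. A family of sets $A_s\subset\Z^d$ is \emph{negligible} if $|\{x\in A_s\cap B_{MR}:z_x>\e\}|=o(n)$ for all $\e,M>0$.

\begin{lemma}\label{L:marks}
$\P$-a.s., the following statements hold for all $\e,\delta>0$.
\begin{itemize}
\item[(i)] For all $\psi\in C_c(\R^d)$ and all bounded continuous $\varphi$ on $\MM$,
\[
n^{-1}\sum_{x:\,z_x>\e}\psi(x/R)\varphi(m_s(x))\to\int\psi\ \int_{z>\e}\varphi\,d\m.
\]
\item[(ii)] The sets $I_s(\delta)\equiv\{x:\sum_{y\in B_{4L}(x)\setminus\{x\}}z_y>\delta\}$ are negligible.
\item[(iii)] For all radii $r_s\le R\log R$ of type $\gamma$, the sets $\{x:|g_{r_s}(x)-\gamma g_L(x)|>\delta b\}$ are negligible.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to let $s$ run through powers of $2$. Indeed, passing from $s=2^k$ to $ts$ with $t\in[1,2)$ leaves $L$ unchanged. It multiplies $z_x$, $R$, $n$ and $b$ by $t^{-1}$, $t^{\alpha/2}$, $t^{\alpha(d-2)/2}$ and $1$, up to factors $1+o(1)$, and the statements are invariant under this change.

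Consider an event that implies $z_0>\e$ and depends only on $\tau$ in $B_{4L}$. Let $Q$ be a box of $\R^d$, and let $N$ be the number of $x\in RQ$ at which the translated event occurs. Cut $RQ$ into cubes of side $10L$. The counts in these cubes form $2^d$ families of independent variables. Each count is at most a binomial variable of mean $O(L^db/a)$. By \eqref{sparse}, its first four moments are then $O(L^db/a)$ too. Hence $\E(N-\E N)^4\le Cn^2$. Since $n^{-2}$ is summable over $s=2^k$, we get $N-\E N=o(n)$, $\P$-a.s.

It remains to compute expectations for countably many events. Given $z_0>\e$, the depth $\tau(0)$ tends to infinity and the other depths keep their law. By \eqref{H} and \eqref{Glim}, the conditional law of $m_s(0)$ converges to $\e^\alpha\m|_{z>\e}$. This proves (i). By \eqref{sparse}, $\sum_{y\in B_{4L}\setminus\{0\}}\E(1\wedge z_y)\to0$, which proves (ii).

We prove (iii) first for $r_s\le L$. If $d=2$, then \eqref{Glim} gives it for $r_s=R^\gamma$ with rational $\gamma\in(0,1)$. If $d\ge3$ and $r$ is fixed, the number of $x\in B_{MR}$ with $z_x>\e$ and $g_L(x)-g_r(x)>\delta$ is at most $Cn\,\P(G-g_r(0;\infty)\ge\delta)+o(n)$, and this probability vanishes as $r\to\infty$. In both cases the claim follows because $g_r(x)$ is monotone in $r$.

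For larger radii it suffices to treat $r_s=R\log R$. Apply Lemma \ref{L:harm}, \eqref{green2} and \eqref{chain} to $f=g^x_{R\log R}-g_L^x$ on $B_L(x)$. This gives
\[
g_{R\log R}(x)-g_L(x)\le C\bigl(g_L(x)-g_{L/4}(x)\bigr)+CL^{2-d}\log^2\bigl(L^{-1}R\log R\bigr).
\]
The last term is $o(b)$, and the radii $L/4$ have already been treated.
\end{proof}

By a diagonal argument we fix $\delta_s\to0$ such that the sets $I_s\equiv I_s(\delta_s)$ are negligible.

\subsection{The traps near the origin}\label{S3.3}

\begin{lemma}\label{L:start}
Let $\eta_\e=\eta(B_{\e R})$. Then, $\P$-a.s., for all $\e\in(0,1/2)$,
\[
\limsup_{s\to\infty}E\bigl[1-\exp(-\eta_\e/a-S(\eta_\e)/s)\bigr]\le C\e^{1/10}.
\]
\end{lemma}

\begin{proof}
Put $r_j=2^{-j}\e R$, $U_j=(1/a+\tau/s)\1_{B_{r_j}}$ and
\[
f_j(x)=E_x\Bigl[1-\exp\Bigl(-\int_0^{\eta(B_R)}U_j(J(t))\,dt\Bigr)\Bigr].
\]
Then $-\LL f_j=U_j(1-f_j)$ in $B_R$. So $f_j$ minimizes $\EE(f)+\sum U_j(1-f)^2$ among functions vanishing outside $B_R$. Compare it with the maximum of $g_L^x/g_L(x)$ over the sites $x\in B_{r_j}$ with $z_x>1$ (zero if there are none). The energy of a maximum is at most the sum of the energies. Thus \eqref{cap} and \eqref{count} give $\EE(f_j)\le Cr_j^{d-2}(r_j/R)^{1/4}$. By Lemma \ref{L:origin}(ii) and \eqref{chain},
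\[
H_{r_{j+1}}f_j\le C\bigl(1+\log(R/r_j)\bigr)(r_j/R)^{1/8}
\]
as long as $r_j$ exceeds a fixed constant. Cut the path at the times $\eta(B_{r_j})$, and use the strong Markov property and the subadditivity of $1-e^{-t}$. The first piece stays in a fixed ball and contributes $o(1)$. The others contribute at most $\sum_jH_{r_{j+1}}f_j\le C\e^{1/10}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We fix an environment for which all the statements of Sections \ref{S2} and \ref{S3} hold. No further null set is discarded.

\subsection{Convergence of resolvents}\label{S4.1}

For $\lambda\ge0$ and bounded $\varphi$ on $\MM$, put
\[
\kappa_\lambda(\varphi)\equiv\int\frac{\lambda z}{1+\lambda zg}\,\varphi\,d\m.
\]
Since $\int_0^\infty\alpha y^{-\alpha}(1+y)^{-1}dy=\Gamma(1+\alpha)\Gamma(1-\alpha)$, we have $\kappa_\lambda(1)=\kappa\lambda^\alpha$.

\begin{proposition}\label{P:res}
Let $\lambda,\mu\ge0$ with $\lambda+\mu>0$, let $f\in C_c(\R^d)$, and let $\varphi\in C_c(\MM)$ take values in $[0,1]$. Let $A_s\supset I_s$ be negligible. Put $\varphi_s=\varphi(m_s)\1_{A_s^c}$, $U=\lambda\tau/s$ and
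\[
u_s(x)\equiv E_x\int_0^\infty e^{-\mu t/a-\lambda S(t)/s}\Bigl(\frac\mu af(J(t)/R)+(U\varphi_s)(J(t))\Bigr)dt.
\]
Then $u_s\rightharpoonup u$ in $\R^d$ and $u_s(0)\to u(0)$, where $u$ is the bounded solution of
\begin{equation}\label{limeq}
(\mu+\kappa\lambda^\alpha-\sigma\Delta)u=\mu f+\kappa_\lambda(\varphi).
\end{equation}
\end{proposition}

\begin{proof}
We have $|u_s|\le1\vee\|f\|_\infty$, and for finitely supported $v$,
\begin{equation}\label{weak}
\EE(u_s,v)+\sum U(u_s-\varphi_s)v+\frac\mu a\sum\bigl(u_s-f(\cdot/R)\bigr)v=0.
\end{equation}

\step1 We bound the energy. Let $v_0=\sum_x\varphi_s(x)g_L^x/g_L(x)$. For large $s$, a site with $\varphi_s\ne0$ is at distance at least $4L$ from every other site with $\varphi_s\ne0$ or $z>1$. Hence $0\le v_0\le1$, and $v_0=\varphi_s$ wherever $z>1$. Since $z$ and $g$ are bounded below on $\supp\varphi$, \eqref{count} gives $\EE_{B_{MR}}(v_0)=O(n/b)=O(R^{d-2})$ for every $M$.

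Let $\chi$ be a cutoff for $B_{MR}$ equal to $1$ on $B_{MR/2}$, and let $v_1=u_s-v_0$. Take $v=\chi^2v_1$ in \eqref{weak}. In the second term, the sites with $z>1$ give a non-negative contribution, and the others give $O(R^{d-2})$ by \eqref{shallow}. So $\EE(u_s,\chi^2v_1)\le CR^{d-2}$. By \eqref{prod},
\[
\EE(\chi v_1)\le CR^{d-2}+|\EE(v_0,\chi^2v_1)|\le CR^{d-2}+CR^{(d-2)/2}\EE(\chi v_1)^{1/2}.
\]
Thus $\EE_{B_{MR}}(u_s)=O(R^{d-2})$ for every $M$. We pass to a subsequence along which $u_s\rightharpoonup u$, with $u$ bounded.

\step2 We construct a test function adapted to the traps. Let $\psi\in C_c^\infty(\R^d)$ be supported in the ball of radius $M-1$, and let $\e\in(0,1)$. Put $T=\{x\in B_{MR}:z_x>\e\}$, $T^\circ=T\setminus I_s$ and
\[
k_x=\frac{U(x)}{1+U(x)g_L(x)},\qquad h'=\max_{x\in T\setminus T^\circ}\frac{g_L^x}{g_L(x)},\qquad h=h'+\sum_{x\in T^\circ}k_xg_L^x.
\]
For large $s$, the sites of $T^\circ$ are at distance at least $4L$ from all other sites of $T$. Hence $0\le h\le1$, $h=1$ on $T\setminus T^\circ$, and $U(x)(1-h(x))=k_x$ on $T^\circ$. By \eqref{cap} and \eqref{count},
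\begin{equation}\label{UI}
\sum_{x\in T}(bk_x)^2\le\sum_{x\in T}(b/g_L(x))^2=O(n).
\end{equation}
Since $|T|=O(n)$ and $|T\setminus T^\circ|=o(n)$, Cauchy--Schwarz gives $\EE(h)=O(R^{d-2})$ and $\EE(h')=o(R^{d-2})$. By \eqref{sparse}, $|\supp h|=o(R^d)$.

Let $\Phi=u_s\psi_R$. It is bounded and $\EE(\Phi)=O(R^{d-2})$. We have
\[
\EE(u_s,(1-h)\psi_R)=\EE(u_s,\psi_R)-\EE(\Phi,h)+\sum_ec\,(\bar u_s\nabla h-\bar h\nabla u_s)\nabla\psi_R.
\]
The last sum is $o(R^{d-2})$ by Lemma \ref{L:test}(ii). By \eqref{green},
\[
\EE(\Phi,h)=\sum_{x\in T^\circ}k_x(\Phi(x)-H_L^x\Phi)+o(R^{d-2}).
\]
Now take $v=(1-h)\psi_R$ in \eqref{weak} and divide by $R^{d-2}=n/b$. The terms $k_x\Phi(x)$ cancel, and the sites with $z\le\e$ are controlled by \eqref{shallow}. Using Lemma \ref{L:test}(iii), we get
\begin{equation}\label{mid}
-\sigma\int u\Delta\psi+\mu\int(u-f)\psi+\frac1n\sum_{x\in T^\circ}bk_x\bigl(H_L^x\Phi-\varphi_s(x)\psi_R(x)\bigr)=O(\e^{1-\alpha})+o(1),
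\end{equation}
where the constant in $O(\e^{1-\alpha})$ does not depend on $\e$.

\step3 We replace $H_L^x\Phi$ by a macroscopic average. The balls $B_{2L}(x)$, $x\in T^\circ$, are disjoint, and $\Phi$ is bounded. So Lemma \ref{L:harm} and Lemma \ref{L:marks}(iii) give
\[
\frac1n\sum_{x\in T^\circ}\bigl|H_L^x\Phi-(\Phi)_{B_L(x)}\bigr|^2\to0.
\]
Let $L\le r\le r'\le2r\le R$. By \eqref{count}, an edge meets at most $C_\e br^{d-2}(r/R)^{1/4}$ of the balls $B_{4r}(x)$, $x\in T$. Hence \eqref{poinc} gives
\[
\frac1n\sum_{x\in T}\bigl|(\Phi)_{B_r(x)}-(\Phi)_{B_{r'}(x)}\bigr|^2\le C_\e(r/R)^{1/4}.
\]
Sum over dyadic radii and use \eqref{UI}. It follows that in \eqref{mid} we may replace $H_L^x\Phi$ by $(\Phi)_{B_{\delta R}(x)}$, with an error at most $C_\e\delta^{1/8}+o(1)$. Uniformly in $x\in T$, this average differs by $o(1)$ from the mean of $u\psi$ over the ball of radius $\delta$ about $x/R$. That mean is a continuous function of $x/R$, with integral $\int u\psi$.

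The weight $bk_x$ is the function $\lambda z/(1+\lambda zg)$ of the mark $m_s(x)$. It is unbounded, but \eqref{UI} lets us truncate it and apply Lemma \ref{L:marks}(i). Letting $s\to\infty$, then $\delta\to0$, then $\e\to0$, we find that $u$ solves \eqref{limeq} in the sense of distributions. This equation has exactly one bounded solution, which is continuous. So the whole family converges.

\step4 By the strong Markov property at time $\eta_\e$,
\[
|u_s(0)-H_{\e R}u_s|\le CE\bigl[1-e^{-\mu\eta_\e/a-\lambda S(\eta_\e)/s}\bigr].
\]
Let $s\to\infty$ and then $\e\to0$. Lemma \ref{L:start} and Lemma \ref{L:origin}(iii) give $u_s(0)\to u(0)$.
\end{proof}

\subsection{The law of the walk at a small macroscopic time}\label{S4.2}

\begin{lemma}\label{L:spread}
Let $\delta,\e>0$. There is $M$ such that, for large $s$, the law of $J(\delta a)$ under $P$ is the sum of a measure of mass at most $\e$ and a measure on $B_{MR}$ giving mass at most $MR^{-d}$ to each site. Moreover, if $\beta=o(a)$, the total variation distance between the laws of $J(2\delta a+h)$ and $J(2\delta a)$ tends to zero uniformly in $h\in[0,\beta]$.
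\end{lemma}

\begin{proof}
Let $t=\delta a$ and $A=\{x:P(J(t)=x)>MR^{-d}\}$, so that $|A|\le R^d/M$. Let $f_v=e^{v\LL}\1_A$. By the spectral theorem, for $v\in[t/2,t]$ both $w=f_v$ and $w=t\,\partial_vf_v$ satisfy $\sum w^2+t\,\EE(w)\le C|A|$. Let $r=\e'R$ with $\e'^2\le\delta$. The strong Markov property and Lemma \ref{L:origin}(ii) give
\begin{align*}
P(J(t)\in A)&\le P(\eta(B_r)>t/2)+H_rf_t+\int_{t/2}^tH_r|\partial_vf_v|\,dv\\
&\le P(\eta(B_r)>t/2)+C(\e'^dM)^{-1/2}.
\end{align*}
By Lemma \ref{L:start}, this is small if we first take $\e'$ small and then $M$ large. By Lemma \ref{L:exit}, $P(J(t)\notin B_{MR})$ is small as well. This proves the first claim.

Let $w$ be the bounded part of the law of $J(t)$. By the spectral theorem, $e^{(t+h)\LL}w-e^{t\LL}w$ has $\ell^2$ norm at most $(h/t)M^{1/2}R^{-d/2}$. Its $\ell^1$ norm on $B_{M'R}$ thus tends to zero for each $M'$. The mass outside $B_{M'R}$ is controlled by Lemma \ref{L:exit}.
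\end{proof}

\subsection{Conclusion of the proof}\label{S4.3}

By Lemmata \ref{L:exit} and \ref{L:start}, for every $\e>0$,
\begin{equation}\label{small}
\lim_{\delta\to0}\limsup_{s\to\infty}P\Bigl(\sup_{t\le\delta}|J_s(t)|+S_s(\delta)>\e\Bigr)=0.
\end{equation}

\step1 We prove convergence of the finite-dimensional distributions. View functions on $\Z^d$ as step functions in $L^2(\R^d)$ with mesh $1/R$. For $\lambda\ge0$ the operators
\[
Q_t^sw(x)=E_x\bigl[e^{-\lambda S_s(t)}w(J(at))\bigr]
\]
form a symmetric contraction semigroup. Let $Q_t=e^{t(\sigma\Delta-\kappa\lambda^\alpha)}$, $f\in C_c(\R^d)$ and $f_s=f(\cdot/R)$. By Proposition \ref{P:res} with $\varphi=0$, the Stieltjes transform of the spectral measure of $f_s$ converges to that of $f$. The total masses converge too, so these measures converge weakly. Hence $\langle f_s,Q^s_tf_s\rangle\to\langle f,Q_tf\rangle$ for all $t$. Polarization gives weak convergence of $Q^s_tf_s$, and the same limit at time $2t$ gives convergence of the norms. By density, $Q_t^sw_s\to Q_tw$ in $L^2$ whenever $w_s\to w$ in $L^2$.

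Let $0=t_0<\dots<t_k$, $\lambda_i\ge0$ and $f_i\in C_c(\R^d)$. By iteration, the function
\[
x\mapsto E_x\prod_{i=1}^ke^{-\lambda_i(S_s(t_i)-S_s(t_{i-1}))}f_i(J_s(t_i))
\]
converges in $L^2$ to its analogue for $(W,V)$, which is bounded and continuous. By Lemma \ref{L:spread}, the difference between the two functions tends to zero in mean under the law of $J(\delta a)$. So the increments of $(J_s,S_s)$ after time $\delta$ converge under $P$ to those of $(W,V)$. By \eqref{small} we may let $\delta\to0$.

\step2 We prove that $J_s$ is tight, with continuous limits. By \eqref{small} and Lemma \ref{L:spread}, we may start at time $\delta$ from a measure bounded by $MR^{-d}$. This bound persists in time because $J$ is symmetric. By Lemma \ref{L:exit} we may also assume that $J$ stays in $B_{M'R}$ up to a given macroscopic time. Cover $B_{M'R}$ by a bounded number of balls of radius $\e R/2$, and apply the first bound of Lemma \ref{L:exit} to their doubles. The probability that $J_s$ moves by more than $2\e$ during a given time interval of length $h$ is then $O(h^{9/8})$. A union bound over $O(1/h)$ intervals gives tightness.

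For monotone processes, convergence of finite-dimensional distributions implies $M_1$ convergence. Hence $(J_s,S_s)\Rightarrow(W,V)$. In particular $S(\infty)=\infty$, so $X$ does not explode. Since $V$ is strictly increasing and unbounded, the inverses $S_s^\leftarrow$ converge, jointly with $J_s$, to the continuous process $V^\leftarrow$. As $R^{-1}X(s\,\cdot)=J_s\circ S_s^\leftarrow$, Theorem \ref{T1} follows. \qed

\section{Aging and sub-aging}\label{S5}

We begin with the exit from a single trap. Let $x\notin I_s$ and $r\le L$. Under $P_x$, the exit time of $X$ from $B_r(x)$ satisfies
\begin{equation}\label{loc1}
s^{-1}S(\eta(B_r(x)))=z_x\,\frac{g_r(x)}b\,\mathbf e+\Xi,\qquad\Xi\ge0,\quad E_x\Xi\le\delta_s\frac{g_L(x)}b.
\end{equation}
Here $\mathbf e$ is a mean one exponential variable, and $\Xi$ is the contribution of the sites other than $x$. The bound on it follows from $g_r^x\le g_L(x)$. By reversibility, $P_x(X(t)=y)\le\tau(y)/\tau(x)$. Hence, for every $t$,
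\begin{equation}\label{loc2}
P_x\bigl(X(t)\in B_L(x)\setminus\{x\}\bigr)\le\delta_s/z_x.
\end{equation}
Finally, integrating \eqref{Y} in $y$ first gives, for $\rho\ge0$,
\begin{equation}\label{LY}
\widehat\E e^{-\rho/Y}=\frac{\sin\alpha\pi}\pi\int_0^1v^{\alpha-1}(1+\rho-v)^{-\alpha}dv=\asl_\alpha\Bigl(\frac1{1+\rho}\Bigr).
\end{equation}
In particular, \eqref{Y} is a probability density.

\subsection{The trap occupied at a fixed time}\label{S5.1}

\begin{proposition}\label{P:mark}
For each $t>0$, $m_s(X(st))$ converges in distribution under $P$ to the $\widehat\P$-law of $(tY/G,\,G,\,(\tau(y))_{y\sim0})$. Moreover, $P(X(st)\in A_s)\to0$ for every negligible family $A_s$.
\end{proposition}

\begin{proof}
We may assume that $A_s\supset I_s$. Let $\varphi,\varphi_s$ be as in Proposition \ref{P:res}, and put $\Theta_s(t)=E\varphi_s(X(st))$. Apply that proposition with $\mu=0$ and change time. For every $\lambda>0$,
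\[
\int_0^\infty e^{-\lambda t}\Theta_s(t)\,dt=\frac{u_s(0)}\lambda\to\frac1{\kappa\lambda^\alpha}\int\frac{\varphi}{g\,(\lambda+1/(zg))}\,d\m.
\]
The limit is the Laplace transform of the continuous function $\Theta(t)=\int\varphi\,d\m_t$, where
\[
\frac{d\m_t}{d\m}=\frac1{\kappa\Gamma(\alpha)g}\int_0^tv^{\alpha-1}e^{-(t-v)/(zg)}dv.
\]
So the integrals of $\Theta_s$ over bounded intervals converge to those of $\Theta$. By \eqref{loc1} and \eqref{loc2}, $P_x(X(sh)=x)\ge e^{-Ch}-o(1)$, uniformly in $h\ge0$ and in $x\in\supp\varphi_s$. Therefore
\[
\Theta_s(t+h)\ge(e^{-Ch}-o(1))\,\Theta_s(t),\qquad t,h\ge0.
\]
Comparing $\Theta_s(t)$ with its averages over short intervals to the left and to the right of $t$, we get $\Theta_s(t)\to\Theta(t)$ for every $t>0$.

The substitution $zg=ty$ shows that $\m_t$ is the law in the statement. In particular it has mass one. We have proved that the laws of $m_s(X(st))$, restricted to the event $X(st)\notin A_s$, converge vaguely to a probability measure. Both claims follow.
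\end{proof}

\subsection{Convergence of $\CC^2_s$ and $\CC^3_s$}\label{S5.2}

First let $r_s\le L$ be of type $\gamma$, and let $0<u<v$. By Proposition \ref{P:mark} and Lemma \ref{L:marks}(iii), the site $x=X(su)$ lies outside $I_s$ with probability tending to one, and $z_xg_{r_s}(x)/b$ converges in distribution to $\gamma uY$. The Markov property at time $su$, \eqref{loc1} and \eqref{LY} give
\begin{equation}\label{stay}
P\bigl(X\text{ stays in }B_{r_s}(X(su))\text{ during }[su,sv]\bigr)\to\widehat\E e^{-(v-u)/(\gamma uY)}=\asl_\alpha\Bigl(\frac{\gamma u}{\gamma u+v-u}\Bigr),
\end{equation}
where the limit is $0$ if $\gamma=0$. With $u=1$ and $v=1+\rho$ this is the claim for $\CC^2_s$. By \eqref{loc2}, $\CC^2_s-\CC^3_s\to0$.

If $\gamma<1$, then $r_s\le L$ for large $s$, and we are done. If $\gamma=1$, the radii $r_s\wedge L$ are of type $1$ and give the lower bound. Since $r_s=o(R)$, Theorem \ref{T1} bounds $\limsup\CC^2_s(\rho,r_s)$ by the probability that $W\circ V^\leftarrow$ is constant on $[1,1+\rho]$. This probability is $\asl_\alpha(1/(1+\rho))$.

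\subsection{Convergence of $\CC^1_s$}\label{S5.3}

The difference $\CC^1_s(\rho)-\CC^3_s(\rho,L)$ is non-negative. It is at most the probability that, during $[s,s(1+\rho)]$, the process leaves $B_L(x)$ and then returns to $x=X(s)$. By Theorem \ref{T1}, with probability tending to one it does not leave $B_{R\log R}(x)$ during this period. Under $P_x$, the probability of a return to $x$ between the exits from these two balls is $1-g_L(x)/g_{R\log R}(x)$. For $x=X(s)$ this tends to zero in probability, by Proposition \ref{P:mark} and Lemma \ref{L:marks}(iii). Theorem \ref{T3} is proved. \qed

\subsection{Convergence of $\Pi_s$}\label{S5.4}

In BATM the total jump rate at $x$ is $\tau(x)^{\theta-1}\sum_{y\sim x}\tau(y)^\theta$. Hence
\[
\Pi_s(\rho)=E\exp\Bigl(-\rho\,z_{X(s)}^{\theta-1}\sum_{y\sim X(s)}\tau(y)^\theta\Bigr).
\]
This is the expectation of a bounded continuous function of $m_s(X(s))$. Both statements of Theorem \ref{T4} thus follow from Proposition \ref{P:mark}. \qed

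\section{Proof of Theorem \ref{T2}}\label{S6}

Write $\beta=\beta_s$ and $T(u)=S^\leftarrow(su)$. Since $\beta=o(a)$, Theorem \ref{T1} gives $S^b_s\Rightarrow V$ in $M_1$. For $0<u<v$ let $\mathcal A_s(u,v)$ be the event that the range of $S_s^b$ misses $(u,v)$. Equivalently, the interval $(T(u),T(v))$ contains no multiple of $\beta$.

We have $E_x\eta(B_r(x))\le Cr^dg_r(x)$, and $g_L(X(su))/b$ is tight. Therefore, if $r_s\le L$ and $br_s^d=o(\beta')$, then outside an event of vanishing probability,
\begin{equation}\label{fast}
\text{the event in \eqref{stay} implies }\ T(v)-T(u)\le\beta'.
\end{equation}

\subsection{Sufficiency of \eqref{blocks}}

Take $r_s=L\wedge\beta^{1/(2d)}$ if $d\ge3$, and $r_s=L\wedge(\beta^{1/2}/\log s)$ if $d=2$. By \eqref{blocks}, these radii are of type $1$, and we can choose $\beta'=o(\beta)$ with $br_s^d=o(\beta')$. By \eqref{stay} and \eqref{fast},
\begin{equation}\label{fast2}
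\liminf_{s\to\infty}P(T(v)-T(u)\le\beta')\ge\asl_\alpha(u/v),\qquad0<u<v.
\end{equation}

\step1 We show that $T(u)$ is rarely close to the end of a block:
\begin{equation}\label{equi}
P\bigl(T(u)\in\beta\Z+[-\beta',0]\bigr)\to0.
\end{equation}
Let $N_t=\inf\{w:S(t+w)-S(t)>su\}$. It depends only on the path of $J$ after time $t$. Let $\mathcal F$ be the event that $S_s(3\delta)\le\e$ and $T(u+\e)-T(u)\le\beta'$. On $\mathcal F$ we have $T(u)\le t+N_t\le T(u)+\beta'$ for all $t\le3\delta a$. Take $t=2\delta a+h$ with $h\in[0,\beta]$. By Lemma \ref{L:spread}, the laws of $N_t$ and $N_{2\delta a}$ are at total variation distance $o(1)$, uniformly in $h$. So the probability in \eqref{equi} is at most
\[
P\bigl(2\delta a+h+N_{2\delta a}\in\beta\Z+[-\beta',\beta']\bigr)+P(\mathcal F^c)+o(1).
\]
The average of the first term over $h\in[0,\beta]$ is $2\beta'/\beta=o(1)$. By \eqref{small} and \eqref{fast2}, $\limsup P(\mathcal F^c)$ vanishes as $\delta\to0$ and then $\e\to0$. This proves \eqref{equi}.

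\step2 By \eqref{fast2} and \eqref{equi}, $\liminf P(\mathcal A_s(u,v))\ge\asl_\alpha(u/v)$. Pass to a subsequence and use Skorohod's representation. We may assume that, almost surely, $S_s^b\to V$ in $M_1$ and the indicators of $\mathcal A_s(u,v)$ converge for all rational $u<v$. If such an indicator has limit $1$, then the range of $V$ misses $(u,v)$. The latter event has probability $\asl_\alpha(u/v)$, so the converse holds almost surely as well.

Thus every rational interval over which $V$ jumps is eventually covered by a single jump of $S_s^b$. It follows that each jump of $V$ is the limit, in time and in size, of jumps of $S^b_s$. For non-decreasing functions that start at $0$ and converge at the continuity points of the limit, this property is equivalent to convergence in $J_1$ \cite[Section VI.2]{JS}.

\subsection{Necessity of \eqref{blocks}}

Suppose that $S_s^b\Rightarrow V$ in $J_1$ along a sequence. Almost surely, neither $1$ nor $2$ is in the closed range of $V$. Hence $\mathcal A\equiv\mathcal A_s(1,2)$ satisfies $P(\mathcal A)\to p_0\equiv\asl_\alpha(1/2)$. Let $\mathcal S$ be the event that $X$ stays in $B_L(X(s))$ during $[s,2s]$. By \eqref{stay}, $P(\mathcal S)\to p_0$ too.

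By \eqref{fast} and \eqref{sparse}, up to vanishing probability, each of $\mathcal A$ and $\mathcal S$ implies $T(2)-T(1)\le\delta a$, for any fixed $\delta>0$. Theorem \ref{T1} then gives $\limsup P(\mathcal A\cup\mathcal S)\le p_0$. Therefore
\begin{equation}\label{both}
P(\mathcal A\cap\mathcal S)\to p_0=\widehat\E e^{-1/Y}.
\end{equation}
Restart $J$ at time $T(1)$ from $x=X(s)$, and let $\ell$ be the time it spends at $x$ up to time $\beta\wedge\eta(B_L(x))$. On $\mathcal A\cap\mathcal S$ we have $z_x\ell/b\ge1-\Xi$, where $\Xi\to0$ in probability by \eqref{loc1}. We show that this contradicts \eqref{both} if \eqref{blocks} fails.

\case1 Let $d\ge3$ and $\beta\le\beta_0$ along a subsequence. Then $\ell\le\beta_0\wedge(g_L(x)\mathbf e)$. By Proposition \ref{P:mark},
\[
\limsup P(\mathcal A\cap\mathcal S)\le\widehat\E\bigl[e^{-1/Y}\1_{\beta_0Y\ge G}\bigr].
\]
This is smaller than $p_0$, because $Y$ is independent of $G$ and has a positive density on $(0,\infty)$.

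\case2 Let $d=2$ and $\beta\le a^{\gamma_0}$ along a subsequence. Choose exponents so that $0<\gamma_0<\gamma_1<\gamma<1$. An independent exponential time of mean $a^{\gamma_1}$ exceeds $\beta$ with probability tending to one. The time spent at $x$ before it is exponentially distributed, with mean
\[
g'=\sup_f\frac{f(x)^2}{\EE(f)+a^{-\gamma_1}\sum f^2},
\]
where the supremum is over finitely supported $f$. Let $r=R^\gamma$. With probability tending to one, $B_r(x)\subset B_{R\log R}$, so that $\xi\le C\log^2R$ on $B_r(x)$. Define a cutoff $\chi$ for $B_r(x)$ as in Section \ref{S2.1}, with $\chi(x)=1$. Then $D\chi\le Ca^{-\gamma}\log^4R=o(a^{-\gamma_1})$. Since $f(x)^2\le g_r(x)\EE(\chi f)$, the second inequality of \eqref{prod} gives $g'\le(1+o(1))g_r(x)$. By Proposition \ref{P:mark} and Lemma \ref{L:marks}(iii),
\[
\limsup P(\mathcal A\cap\mathcal S)\le\widehat\E e^{-1/(\gamma Y)}<p_0.
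\]
Both cases contradict \eqref{both}. Theorem \ref{T2} is proved. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:cells}]
Let $N(y)=1+|\DD(y)|$. By \eqref{peierls} and the Borel--Cantelli lemma, $N(y)\le C\log(2+|y|)$ for all but finitely many $y$. The set obtained by filling $\DD(y)$ has diameter $O(N(y))$ and volume $O(N(y)^d)$. So, for large $r$ and $|z|\le r^{2d}$, all cells meeting $B_{2r}(z)$ have diameter $O(\log r)$. This gives the first bound, and also
\[
\sum_{x\in B_r(z)}\xi(x)^k\le C\sum_{y\in B_{2r}(z)}\bigl(N(y)\wedge\log^2r\bigr)^{k+d}.
\]
The terms on the right have bounded means and are at most a power of $\log r$. Each depends only on the environment within distance $C\log^2r$. Split the sum along the cosets of a sublattice of mesh of order $\log^2r$, and apply Hoeffding's inequality on each coset. For a suitable $C$, the sum exceeds $Cr^d$ with probability at most $e^{-r}$ when $r$ is large. A union bound over $z$ and over integer $r$ finishes the proof.
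\end{proof}

\begin{proof}[Proof of Lemma \ref{L:exit}]
Let $f(x)=E_x\exp(-\eta(B)/(\delta r^2))$. Then $0\le f\le1$, $\LL f=f/(\delta r^2)$ in $B$, and $P_x(\eta(B)\le\delta r^2)\le ef(x)$. Let $B^j=(1-j/8)B$ and $y_j=r^{-d}\sum_{B^j}f^2$. For $j=0,1,2$ let $\chi_j$ be a cutoff for $B^j$ equal to $1$ on $B^{j+1}$. By \eqref{prod}, H\"older's inequality and Lemma \ref{L:cells},
\[
r^{2-d}\EE(\chi_jf)+\delta^{-1}r^{-d}\sum(\chi_jf)^2\le Cr^{-d}\sum_{B^j}\xi^2f^2\le Cy_j^{3/4}.
\]
Thus $y_{j+1}\le C\delta y_j^{3/4}$. From $y_0\le C$ we get $y_1\le C\delta$, $y_2\le C\delta^{7/4}$ and $y_3\le C\delta^{37/16}$. The first bound follows by Cauchy--Schwarz. If $B$ is centered at the origin, then $f(0)\le H_{r/2}f=H_{r/2}(\chi_2f)$. By Lemma \ref{L:origin}(ii) and the display above, this is at most $Cy_2^{3/8}\le C\delta^{1/2}$.
\end{proof}

\end{document}
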